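\documentclass[reqno,11pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[]{Asymptotics of the best polynomial and Laurent polynomial
approximation of $|x|^p$ and $\sgn(x)$ on an arbitrary system of intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

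\begin{abstract}
We find exact asymptotics for the error of the best uniform approximation
of $|x|^p$ and $\sgn(x)|x|^p$, $p\in\bbR$, by polynomials and by Laurent
polynomials on any finite union of intervals that has the origin in a gap.
On every regular Parreau--Widom set the error is reduced, up to a factor
$1+O(1/n)$, to the error for a single pole. The rescaled extremal
polynomials converge to explicit entire functions. For two symmetric
intervals we also obtain asymptotics for the Laurent approximation of
$\sgn(x)$ that are uniform in both degrees and in the size of the gap.
\end{abstract}

\maketitle

\section{Introduction}

For a continuous function $f$ on a compact set $E\subset\bbR\setminus\{0\}$
and integers $l,n\ge0$ put
$$
L_{l,n}(f)=\min_{\deg P\le l+n}\ \max_{x\in E}|f(x)-x^{-l}P(x)|.
$$
Thus $l=0$ corresponds to polynomials and $l>0$ to Laurent polynomials.
On $E(a)=[-1,-a]\cup[a,1]$ a classical result of S.~N.~Bernstein
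\cite{B1}, see also \cite{A1}, gives, for $p$ not an even integer,
\begin{equation}\label{bern}
L_{0,2m}(|x|^p)\sim\frac{1-a^2}{2a^2|\Gamma(-p/2)|}
\left(\frac am\right)^{\frac p2+1}\left(\frac{1-a}{1+a}\right)^m .
\end{equation}
On the same set, for a fixed odd $l$ and odd $n\to\infty$, Peherstorfer and
Yuditskii \cite{PY} found that
\begin{equation}\label{py}
L_{l,n}(\sgn)\sim\frac2\pi\,\Gamma\left(\frac l2+1\right)
\left(\frac{1-a^2}{2an}\right)^{\frac l2+1}
\left(\frac{1-a}{1+a}\right)^{\frac n2}.
\end{equation}
Nazarov, Peherstorfer, Volberg and Yuditskii \cite{NPVY} proved both
formulas directly, by conformal mappings, and found the limits of the
rescaled extremal functions.

Less is known without symmetry. Fuchs \cite{F} determined the order of the
error for piecewise analytic functions on several intervals, but not the
constant. Eremenko and Yuditskii obtained exact asymptotics of
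$L_{0,n}(\sgn)$ for two symmetric intervals \cite{EY1} and then for two
arbitrary intervals \cite{EY2}, where an oscillating quotient of theta
functions appears. For more intervals, bounds valid for all $n$ are given
in \cite{MR}. The case when the singular point lies inside $E$ is of a
different nature, see \cite[Sect.~10]{T}.

For Laurent approximation on $E(a)$ with both degrees growing, \cite{PY}
settles the case $l=n$ and treats proportional degrees only in a model
problem. Extremal functions with further prescribed poles are described in
\cite{LP}.

\begin{problem}\label{p1}
Let $E$ be a finite union of intervals with the origin in a gap, and let
$f(x)$ be $|x|^p$ or $\sgn(x)|x|^p$, $p\in\bbR$. For a fixed $l\ge0$ find
asymptotics of $L_{l,n}(f)$ and of the extremal functions.
\end{problem}

\begin{problem}\label{p2}
For $E=E(a)$ find asymptotics of $L_{l,n}(\sgn)$ that hold when $l$, $n$
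and $a$ vary simultaneously.
\end{problem}

Our main result, Theorem \ref{main}, solves Problem \ref{p1}. It contains
\eqref{bern}, \eqref{py}, the limit functions of \cite{NPVY} and the error
asymptotics of \cite{EY1,EY2}. To our knowledge, exact asymptotics were not
known for general systems of three or more intervals, nor for $|x|^p$ on
two non-symmetric ones.

The answer has several forms. Let $G$ be the Green function with pole at
infinity, and let $c$ be its critical point in the gap containing the
origin. If $c\ne0$, then $L_{0,n}(|x|^p)$ is of order
$n^{-p-1}e^{-nG(0)}$, except for odd positive $p$, when it is of order
$n^{-1/2}e^{-nG(c)}$. The power $n^{-p/2-1}$ in \eqref{bern} belongs to
the special position $c=0$. In each case we find the constant and the
oscillating factor.

The proof has three steps.
\begin{itemize}
\item[1.] We solve the problem for a simple pole, and for a double pole
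with a prescribed residue. The oscillating factor is given by a real
inversion problem of Jacobi type.
\item[2.] By duality the error is the maximum of a contour integral of
$f$ against the reciprocal of a polynomial with zeros on $E$. Step 1 shows
that these reciprocals, suitably normalized, form a normal family.
\item[3.] We evaluate the integral uniformly over this family. The result
is an explicit multiple of the functional from Step 1.
\end{itemize}

For a simple pole Step 1 is essentially known. It goes back to Akhiezer
\cite{A2} and Widom \cite{W}, and we follow the method of Christiansen,
Simon and Zinchenko \cite{CSZ1,CSZ5}; see \cite{ELY,CSZw} for its rational
and weighted versions. We give full proofs because the double pole, which
is the case behind \eqref{bern} and \eqref{py}, requires an additional
equation.

Problem \ref{p2} is solved in Sections 5 and 6. There we show that
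$L_{l,n}(\sgn)$ is equivalent to an explicit integral in every regime in
which it tends to zero, and we treat $|x|^p$ as soon as $na\to\infty$.
We do not determine the Bernstein constant, which corresponds to $a=0$.

\section{Special Divisors}

In Sections 2--4 the compact set $E\subset\bbR\setminus\{0\}$ is regular
for the Dirichlet problem and has points on both sides of the origin. Let
$G(z,x)$ be the Green function of $\Omega=\overline\bbC\setminus E$,
extended by zero to $E$, let $G(z)=G(z,\infty)$, and let $\omega(z,\cdot)$
be the harmonic measure. The \emph{gaps} $J_0,J_1,\dots$ are the components
of $\overline\bbR\setminus E$, where $\overline\bbR=\bbR\cup\{\infty\}$ and
$0\in J_0$. We assume the Parreau--Widom condition
\begin{equation}\label{pw}
\sum_{j:\ \infty\notin J_j}\ \sup_{J_j}G<\infty ,
\end{equation}
which is automatic for a finite union of nondegenerate intervals. Put
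$$
\Omega_0=\bbC_+\cup J_0\cup\bbC_-,\qquad
\gamma_x(z)=G(z,x)+\log|z-x|\quad(x\in J_0).
$$
By $\partial G$ we denote the derivative in the first argument, taken in
the real direction.

\begin{lemma}\label{harn}
For every compact $K\subset\Omega_0$,
$$
\sum_{j\ge1}\ \sup_{x\in J_j,\,z\in K}
\bigl(G(z,x)+|\partial G(z,x)|\bigr)<\infty .
$$
The functions $G(0,x)+\log|x|$ and $\partial G(0,x)-1/x$ are bounded on
$J_0$.
\end{lemma}

\begin{proof}
For $x\in J_j$, $j\ge1$, the function $G(\cdot,x)$ is positive and harmonic
in $\Omega_0$. By Harnack's inequality it suffices to estimate
$G(0,x)=G(x,0)$. Outside a small disc around the origin this function is
bounded and, by the maximum principle, does not exceed $CG(x)$. Now use
\eqref{pw}. The second statement follows from the identity
$\gamma_x(z)=G(x)+\int\log|z-y|\,\omega(x,dy)$.
\end{proof}

Suppose now that $E$ consists of disjoint intervals $E_0,\dots,E_g$, and
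put $\omega_k(z)=\omega(z,E_k)$. We turn the closure of each gap into a
circle by identifying its endpoints. A \emph{divisor of type} $r\in\{1,2\}$
is a collection of points $x_j\in\overline{J_j}$, where $j=1,\dots,g$ for
$r=1$ and $j=0,\dots,g$ for $r=2$. On divisors of these types define,
respectively,
\begin{align*}
\cA_1&=\Bigl\{\sum\nolimits_j\omega_k(x_j)\Bigr\}_{k=1}^g\in(\bbR/\bbZ)^g,\\
\cA_2&=\Bigl(\Bigl\{\sum\nolimits_j\omega_k(x_j)\Bigr\}_{k=1}^g,\
\sum\nolimits_j\partial G(0,x_j)\Bigr)\in(\bbR/\bbZ)^g\times\overline\bbR .
\end{align*}
The last coordinate of $\cA_2$ is infinite exactly when $x_0=0$. The map
$\cA_1$ is the classical Abel map.

\begin{lemma}\label{abel}
Both maps are homeomorphisms onto the indicated tori.
\end{lemma}

\begin{proof}
They are continuous maps between tori of equal dimension. By invariance of
domain it is enough to prove injectivity. Let $\{x_j\}$ and $\{x_j'\}$ have
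the same image. For $r=2$ assume first that its last coordinate is finite.

The conjugate function of $G(\cdot,x)$ has period $\pm2\pi\omega_k(x)$
around $E_k$. Hence there is a single-valued meromorphic function $\Phi$ in
$\Omega$ with
$$
\log|\Phi(z)|=\sum\nolimits_j\bigl(G(z,x_j)-G(z,x_j')\bigr).
$$
It is continuous and unimodular on both sides of $E$, and
$\Phi(0)\neq0,\infty$. For $r=2$ we also have $\Phi'(0)=0$, since both
partial derivatives of $\log|\Phi|$ vanish at the origin.

Let $\Pi$ be the monic polynomial of degree $2g+2$ that vanishes at the
endpoints of the intervals $E_k$, and put
$$
\Psi(z)=\frac{\prod_j(z-x_j)}{z^r\sqrt{\Pi(z)}},
$$
omitting a factor with $x_j=\infty$. The differential
$(\Phi-\Phi(0))\Psi\,dz$ is holomorphic in $\Omega$, including infinity.
Therefore
$$
\oint_{\partial\Omega}\Phi\,\Psi\,dz=\Phi(0)\oint_{\partial\Omega}\Psi\,dz .
$$
Both $z^{-r}\prod_j(z-x_j)$ and $i\sqrt{\Pi(z+i0)}$ change sign from one
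interval $E_k$ to the next. So $i\Psi\,dz$ is a finite real measure of
constant sign on $\partial\Omega$, and $\Phi(0)$ is a mean of the boundary
values of $\Phi$. Thus $|\Phi(0)|\le1$, with equality only if $\Phi$ is
constant. Interchanging the divisors gives $|\Phi(0)|\ge1$. Hence $\Phi$
is constant and the divisors coincide.

If the last coordinate is infinite, then $x_0=x_0'=0$, and the case $r=1$
applies to the remaining points.
\end{proof}

\section{Extremal Problem for a Pole}

Fix $l\ge0$, let $n\ge2$ and $N=n+l$. We consider two functions with a pole
of order $r$ at a point $t$:
\begin{equation}\label{S}
\begin{aligned}
r=1:&\quad S(x)=\frac1{x-t},&& t\in J_0;\\
r=2:&\quad S(x)=\frac1{x^2}+\frac\tau x,&& t=0,\quad\tau\in\bbR .
\end{aligned}
\end{equation}
The second one is used only under the assumption $G'(0)=0$. Put
$\Delta_n=L_{l,n}(x^{-l}S)$.

\begin{theorem}\label{pole}
We have
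\begin{equation}\label{delta}
\Delta_n=2W_n\exp\{-nG(t)-l\gamma_0(t)-r\gamma_t(t)\},\qquad1\le W_n\le C,
\end{equation}
with $C$ independent of $n$. If $E$ is a finite union of intervals, then
\begin{equation}\label{Wn}
\log W_n=\sum\nolimits_jG(t,x_j(n))+o(1).
\end{equation}
Here $\{x_j(n)\}$ is the unique divisor of type $r$ such that
\begin{equation}\label{inv1}
\sum\nolimits_j\omega_k(x_j)\equiv n\omega_k(\infty)+l\omega_k(0)+r\omega_k(t)
\pmod1,\qquad1\le k\le g,
\end{equation}
and, for $r=2$,
\begin{equation}\label{inv2}
\sum\nolimits_j\partial G(0,x_j)=(l+2)\gamma_0'(0)-\tau .
\end{equation}
\end{theorem}

\begin{proof}
Let $P$ be the extremal polynomial, and put
$$
Q=(x-t)^r(S-P),\qquad Y=x^l(x-t)^r,\qquad R=Q/Y .
$$
Then $\deg Q\le N+r$, $Q(t)=1$ and $\max_E|R|=\Delta_n$. By the Chebyshev
alternation theorem there are $N+2$ points of $E$ at which $|R|=\Delta_n$
and $S-P$ alternates in sign. They cut $\overline\bbR$ into $N+2$ open
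arcs.

For $-\Delta_n<v<\Delta_n$ the polynomial $Q-vY$ has the sign of $Q$ at
these points. Count $\infty$ as its zero of multiplicity $N+r-\deg(Q-vY)$.
It changes sign on every bounded arc, except for the arc containing $t$
when $r=1$. The number of its zeros on $\overline\bbR$ is at most $N+r$ and
has the parity of $N+r$. It follows that each arc contains exactly one
zero, except that for $r=1$ the arc containing $t$ contains none. These
zeros are simple, and there are no others in $\overline\bbC$.

In particular $Q(0)\ne0$, because $J_0$ lies in a single arc. So $Q$ and
$Y$ are coprime. At infinity $R$ has a pole of order $n$ or $n-1$. In the
latter case the zero on the unbounded arc is $\infty$ for all $v$.

As $v$ varies, each finite zero moves monotonically and sweeps out an
interval, whose closure we call a \emph{band}. The function $R$ maps each
band bijectively onto $[-\Delta_n,\Delta_n]$. The union of the bands is
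$R^{-1}([-\Delta_n,\Delta_n])\supset E$, and each gap meets at most one
band.

Put $u=\log|w+\sqrt{w^2-1}|\ge0$, where $w=R/\Delta_n$. This function
vanishes on the bands and is subharmonic off the poles of $R$. Its Riesz
measure $\varrho=\frac1\pi|d\arccos w|$ gives mass one to each band. Let
$\nu$ be the restriction of $\varrho$ to the gaps, with a unit mass added
at $\infty$ if the pole there has order $n-1$. Then $\nu(J_j)\le1$ for all
$j$, and $\nu(J_0)=0$ if $r=1$. The function
$nG+lG(\cdot,0)+rG(\cdot,t)-u$ is superharmonic in $\Omega$ with Riesz
measure $\nu$, and it tends to zero on $E$. So it is a Green potential:
\begin{equation}\label{rep}
u(z)=nG(z)+lG(z,0)+rG(z,t)-\int G(z,x)\,d\nu(x).
\end{equation}
Near $t$ we have $u=\log|2w|+O(|z-t|^2)$, and \eqref{rep} becomes
$$
\log\frac{2|Q(z)|}{\Delta_n}+O(|z-t|^2)
=nG(z)+l\gamma_0(z)+r\gamma_t(z)-\int G(z,x)\,d\nu(x).
$$
Setting $z=t$ we get the equality in \eqref{delta} with
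$\log W_n=\int G(t,x)\,d\nu(x)$. For $r=2$ we differentiate at the origin
and use $Q'(0)=\tau$, $G'(0)=0$ to get
\begin{equation}\label{der}
\int\partial G(0,x)\,d\nu(x)=(l+2)\gamma_0'(0)-\tau .
\end{equation}

By Lemma \ref{harn} the gaps $J_j$, $j\ge1$, make a bounded contribution
to $\log W_n$ and to \eqref{der}. This bounds $W_n$ for $r=1$. For $r=2$
the band meeting $J_0$, if there is one, does not contain the pole $0$, so
$1/x$ has constant sign on it. Then \eqref{der} and Lemma \ref{harn} give
\begin{equation}\label{away}
\int_{J_0}\frac{d\nu(x)}{|x|}\le C,
\end{equation}
and $W_n$ is bounded again.

Now let $E$ be a finite union of intervals. Let $I_j$ be the support of
$\nu$ in $J_j$; it is empty, an interval, or the point $\infty$. On an
interval $I_j$ we have $u=0$, so $nG(z)\le\int G(z,x)\,d\nu(x)$ there. For
a compact $K\subset J_j$, integrate this inequality over $I_j\cap K$ with
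respect to spherical length. Since $\nu(\Omega)\le g+1$ and the logarithmic
singularity is integrable, the length of $I_j\cap K$ is $O(1/n)$.

Hence every sequence of indices $n$ has a subsequence along which each
$I_j$ is empty or shrinks to a point $x_j^*\in\overline{J_j}$. In the
first case let $x_j^*$ be an endpoint of $J_j$. If $x_j^*\in J_j$, then
eventually $I_j$ is a whole band or the point $\infty$, so $\nu(I_j)=1$.
For $r=2$ this and \eqref{away} show that $x_0^*\ne0$. Consequently
$\log W_n\to\sum_jG(t,x_j^*)$, and for $r=2$ the divisor $\{x_j^*\}$
satisfies \eqref{inv2}, by \eqref{der}.

Comparing the Riesz masses of $E_k$ in \eqref{rep}, we get
$$
\varrho(E_k)+\int\omega_k\,d\nu=n\omega_k(\infty)+l\omega_k(0)+r\omega_k(t).
$$
For large $n$, the interval $E_k$ together with those $I_j$ for which
$x_j^*\in E_k$ is a union of whole bands, so it has integer
$\varrho$-mass. Also $\omega_k\to1$ at $E_k$ and $\omega_k\to0$ at the
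other intervals. The left-hand side is therefore congruent to
$\sum_j\omega_k(x_j^*)+o(1)$ modulo $1$. By Lemma \ref{abel},
$\{x_j(n)\}\to\{x_j^*\}$ along the subsequence, and \eqref{Wn} follows.
\end{proof}

We pass to the dual problem. For distinct $y_0,\dots,y_{N+1}\in E$ let
$Z(z)=\prod_i(z-y_i)$ and
$$
\mu=\mathrm{const}\sum_i\frac{\delta_{y_i}}{Z'(y_i)},\qquad
\int|x|^l\,d|\mu|=1,\qquad
H(z)=\int\frac{d\mu(x)}{z-x}=\frac{\mathrm{const}}{Z(z)} .
$$
Denote the set of these real measures by $\cM_n$. Each of them annihilates
the polynomials of degree at most $N$, and its masses alternate in sign.
Hence, for a real continuous $F$,
\begin{equation}\label{dual}
L_{l,n}(x^{-l}F)=\max_{\mu\in\cM_n}\Bigl|\int F\,d\mu\Bigr| ,
\end{equation}
the maximum being attained on an alternation set. We also have
\begin{equation}\label{repr}
T(z)H(z)=\int\frac{T(x)}{z-x}\,d\mu(x)
\quad\text{for polynomials $T$, }\deg T\le N+1 .
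\end{equation}

\begin{corollary}\label{normal}
Let $K\subset\Omega_0$ be compact and $D=\operatorname{diam}E$. For large
$n$ and all $\mu\in\cM_n$,
\begin{gather}
|H(z)|\le C_Ke^{-nG(z)},\qquad z\in K,\label{Hb}\\
|H(x+iy)|\le|H(x)|\,(1+y^2/D^2)^{-n/2},\qquad x\in J_0,\ y\in\bbR.\label{Hv}
\end{gather}
\end{corollary}

\begin{proof}
Take $Q$ from the previous proof, with $r=1$ and $t=0$. Since
$|Q(x)|\le\Delta_n|x|^{l+1}$ on $E$, \eqref{repr} gives
$|QH|\le C\Delta_n$ on $K$. By \eqref{rep} and Lemma \ref{harn},
$u=nG+(l+1)G(\cdot,0)+O(1)$ on $K$. Hence
$$
|Q(z)|/\Delta_n\ge|z|^{l+1}\sinh u(z)\ge C^{-1}e^{nG(z)},
$$
which proves \eqref{Hb}. Inequality \eqref{Hv} follows from
$H=\mathrm{const}/Z$ and $|x-y_i|\le D$.
\end{proof}

\section{Asymptotics}

Let $f(x)$ be $|x|^p$ or $\sgn(x)|x|^p$, $p\in\bbR$, and put $q=p+l$. Then,
with $\sigma=1$ or $\sigma=-1$,
$$
F(x):=x^lf(x)=\begin{cases}x^q,&x>0,\\ \sigma|x|^q,&x<0.\end{cases}
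$$
We exclude the trivial case when $F$ is a polynomial. On $J_0$ we have
$G''(x)=-\int(x-y)^{-2}\,\omega(\infty,dy)<0$, so $G$ has a unique critical
point $c\in J_0$. Put $\kappa=-G''(c)$. Reflecting $E$ if necessary, we
assume that $c\ge0$. Define $t$, $r$, $s=s_n$ and $A_n$ as follows.
$$
\renewcommand{\arraystretch}{1.6}
\begin{array}{ll|c|c|c|c}
&&t&r&s&A_n\\ \hline
\text{(a)}&c=0,\ \sigma=1&0&2&\sqrt{2/(\kappa n)}&
s^{q+2}/|\Gamma(-\frac q2)|\\
\text{(b)}&c=0,\ \sigma=-1&0&1&\sqrt{2/(\kappa n)}&
s^{q+1}/|\Gamma(\frac{1-q}2)|\\
\text{(c)}&c>0,\ q\in\{0,1,2,\dots\}&c&1&\sqrt{2/(\kappa n)}&
c^qs/\sqrt\pi\\
\text{(d)}&c>0,\ q\notin\{0,1,2,\dots\}&0&1&1/(nG'(0))&
s^{q+1}/|\Gamma(-q)|
\end{array}
$$
Since $F$ is not a polynomial, $A_n>0$. Let $S$ and $\Delta_n$ be as in
Section 3 for these $t$ and $r$, where in case (a)
\begin{equation}\label{tau}
\tau=\frac{(q+2)\,G'''(0)}{6\kappa}.
\end{equation}

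\begin{theorem}\label{main}
For every regular set $E$ satisfying \eqref{pw},
\begin{equation}\label{red}
L_{l,n}(f)=A_n\Delta_n\bigl(1+O(1/n)\bigr).
\end{equation}
In particular, $L_{l,n}(f)$ is of exact order $A_ne^{-nG(t)}$. If $E$ is a
finite union of intervals, then
\begin{equation}\label{expl}
L_{l,n}(f)\sim2A_n\exp\Bigl\{-nG(t)-l\gamma_0(t)-r\gamma_t(t)
+\sum\nolimits_jG(t,x_j(n))\Bigr\},
\end{equation}
where the divisor is defined by \eqref{inv1}, \eqref{inv2}.

Moreover, let $x^{-l}P_n$ be the best approximation of $f$. For every
regular $E$ satisfying \eqref{pw}, locally uniformly in $\lambda\in\bbC$,
\begin{align}
s^{-q}P_n(s\lambda)&\to e^{-\lambda^2}\sum_{j\ge0,\ (-1)^j=\sigma}
\frac{\lambda^j}{\Gamma(1+\frac{j-q}2)}&&\text{in cases (a), (b)},\label{l1}\\
P_n(c+s\lambda)&\to c^q\erf\lambda&&\text{in case (c)},\label{l2}\\
s^{-q}P_n(-s\lambda)&\to\sigma e^{-\lambda}\sum_{j\ge0}
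\frac{\lambda^j}{\Gamma(1+j-q)}&&\text{in case (d)}.\label{l3}
\end{align}
\end{theorem}

\begin{proof}
Let $\cG$ be the analytic function in $\Omega_0$ that equals $G$ on $J_0$,
so that $\Re\cG=G$. For $\mu\in\cM_n$ put $h=e^{n\cG}H$. By \eqref{Hb} the
functions $h$ are bounded near $t$, together with their derivatives,
uniformly in $n$ and $\mu$. We will show that, uniformly in $\mu$,
\begin{equation}\label{key}
\Bigl|\int F\,d\mu\Bigr|
=A_n\Bigl(\Bigl|\int S\,d\mu\Bigr|+O\bigl(n^{-1}e^{-nG(t)}\bigr)\Bigr).
\end{equation}
Taking the maximum over $\mu$ and using \eqref{dual} and Theorem
\ref{pole}, we then get \eqref{red} and \eqref{expl}. Note that
$\int S\,d\mu$ equals $-H(t)$ for $r=1$ and $-H'(0)-\tau H(0)$ for $r=2$.

We use Hankel's formula in the two forms
\begin{equation}\label{hank}
\frac1{2\pi i}\int_{\mathcal H}\zeta^we^\zeta\,d\zeta=\frac1{\Gamma(-w)},
\qquad
\frac1{\pi i}\int_{b-i\infty}^{b+i\infty}\zeta^we^{\zeta^2}d\zeta
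=\frac1{\Gamma(\frac{1-w}2)} .
\end{equation}
Here $b>0$ is fixed, and $\mathcal H$ comes from $-\infty$ below the
negative axis, runs along the circle $|\zeta|=b$, and returns above the
axis.

In cases (a)--(c) we have $t=c$ and $n\kappa s^2=2$. Put
$\theta=G'''(c)/(3\kappa)$. For $|\zeta|\le\log^2n$ Taylor's formula gives
\begin{multline}\label{tay}
e^{nG(c)}H(c+s\zeta)=e^{\zeta^2}\Bigl\{h(c)
+s\bigl(h'(c)\zeta-\theta h(c)\zeta^3\bigr)\\
+s^2T(\zeta)+O\bigl(s^3(1+|\zeta|)^9\bigr)\Bigr\},
\end{multline}
where $T$ is an even polynomial of degree at most $6$ with bounded
coefficients. On any fixed vertical line in the $\zeta$-plane,
\eqref{Hb} and \eqref{Hv} bound the left-hand side by
$$
C\Bigl(1+\frac{2(\Im\zeta)^2}{\kappa D^2n}\Bigr)^{-n/2}.
$$
So in the integrals below the part $|\zeta|>\log^2n$ contributes less than
any power of $1/n$, relative to $e^{-nG(c)}$.

\emph{Cases} (a) \emph{and} (b). Apply Cauchy's formula to $z^qH(z)$ in the
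half-plane $\Re z>bs$ and to $\sigma(-z)^qH(z)$ in the half-plane
$\Re z<-bs$. Since $H=O(z^{-N-2})$, for large $n$ we get
$$
\int F\,d\mu=-\frac{s^{q+1}}{2\pi i}\int_{b-i\infty}^{b+i\infty}
\zeta^q\bigl[H(s\zeta)-\sigma H(-s\zeta)\bigr]d\zeta .
$$
For $\sigma=-1$ only the even terms of \eqref{tay} survive, and
\eqref{hank} yields
$$
\int F\,d\mu=-s^{q+1}e^{-nG(0)}
\Bigl\{\frac{h(0)}{\Gamma(\frac{1-q}2)}+O(s^2)\Bigr\}.
$$
For $\sigma=1$ only the odd terms survive, and
\begin{align*}
\int F\,d\mu&=-s^{q+2}e^{-nG(0)}\Bigl\{\frac{h'(0)}{\Gamma(-\frac q2)}
-\frac{\theta h(0)}{\Gamma(-\frac q2-1)}+O(s^2)\Bigr\}\\
&=-s^{q+2}e^{-nG(0)}
\Bigl\{\frac{h'(0)+\tau h(0)}{\Gamma(-\frac q2)}+O(s^2)\Bigr\}.
\end{align*}
As $G'(0)=0$, we have $H'(0)=e^{-nG(0)}h'(0)$. This proves \eqref{key} in
both cases.

\emph{Case} (c). Here $F(x)=\sgn(x)x^q$, and both contours can be moved to
the line $\Re z=c$:
$$
\int F\,d\mu=-\frac s{\pi i}\int_{-i\infty}^{i\infty}
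(c+s\zeta)^qH(c+s\zeta)\,d\zeta
=-se^{-nG(c)}\Bigl\{\frac{c^qh(c)}{\sqrt\pi}+O(s^2)\Bigr\}.
$$
The terms of order $s$ in the integrand are odd in $\zeta$ and drop out.

\emph{Case} (d). Apply Cauchy's formula to $z^qH(z)$ in $\Re z>c$, and to
$\sigma(-z)^qH(z)$ in the half-plane $\Re z<c$ with the segment $[0,c]$ and
the disc $|z|\le bs$ removed. By Corollary \ref{normal} the line $\Re z=c$
contributes $O(e^{-nG(c)})$, which is negligible since $G(c)>G(0)$.

On the rest of the contour put $z=-s\zeta$. By concavity,
$G(x)-G(0)\ge x(G(c)-G(0))/c$ on $[0,c]$. Hence, by \eqref{Hb}, the part
$|\zeta|>\log^2n$ is negligible too. For $|\zeta|\le\log^2n$ we have
\begin{equation}\label{tay2}
e^{nG(0)}H(-s\zeta)=e^\zeta\bigl\{h(0)+O\bigl(s(1+|\zeta|)^2\bigr)\bigr\}.
\end{equation}
Therefore, by \eqref{hank},
$$
\int F\,d\mu=\sigma s^{q+1}e^{-nG(0)}
\Bigl\{\frac{h(0)}{\Gamma(-q)}+O(s)\Bigr\},
$$
and \eqref{key} is proved in all cases.

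We turn to the extremal polynomials. Let $\mu=\mu_n$ give the maximum in
\eqref{dual} for $F$. Then $|h(t)|$ is bounded away from zero. Indeed, the
functions $h$ form a normal family and have no zeros in $\Omega_0$. If
$h(t)\to0$ along a subsequence, then $h\to0$ near $t$ by Hurwitz's theorem.
So $\int S\,d\mu=o(e^{-nG(t)})$, which contradicts \eqref{key},
\eqref{red} and \eqref{delta}.

By \eqref{repr}, for $z$ near $t$,
\begin{equation}\label{PH}
P_n(z)H(z)=\int\frac{F(x)}{z-x}\,d\mu(x)+O\bigl(A_ne^{-nG(t)}\bigr).
\end{equation}
Let $\lambda$ lie in a compact set, and take $b>\max|\lambda|$. In cases
(a) and (b), for $z=s\lambda$, the same contours as before give for the
integral in \eqref{PH}
$$
s^qH(0)\Bigl\{\frac1{2\pi i}\int_{b-i\infty}^{b+i\infty}\zeta^qe^{\zeta^2}
\Bigl[\frac1{\zeta-\lambda}+\frac\sigma{\zeta+\lambda}\Bigr]d\zeta
+o(1)\Bigr\}.
$$
The remainder in \eqref{PH} is $o(s^q|H(0)|)$, and
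$H(s\lambda)=H(0)e^{\lambda^2}(1+o(1))$. Expanding the square bracket in
powers of $\lambda$ and using \eqref{hank}, we obtain \eqref{l1}.

In case (c) take $z=c+s\lambda$ and the lines $\Re\zeta=\pm b$. We get the
same expression in braces with $q=0$, $\sigma=-1$, now multiplied by
$c^qH(c)$. Since
$e^{-\lambda^2}\sum_{j\ge0}\lambda^{2j+1}/\Gamma(j+\frac32)=\erf\lambda$,
this is \eqref{l2}.

In case (d), for $z=-s\lambda$, the integral in \eqref{PH} equals
$$
\sigma s^qH(0)\Bigl\{\frac1{2\pi i}\int_{\mathcal H}
\frac{\zeta^qe^\zeta}{\zeta-\lambda}\,d\zeta+o(1)\Bigr\},
$$
and \eqref{l3} follows from \eqref{tay2} and \eqref{hank}.
\end{proof}

\begin{remark}
Let $l=0$, and let $f$ be a step function with jumps in finitely many gaps.
Suppose that one of these gaps has a strictly smaller critical value of $G$
than the others. By the triangle inequality the other jumps are negligible.
So Theorem \ref{main}, after a translation, gives exact asymptotics for
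such $f$ as well.
\end{remark}

\section{Symmetric Intervals via an Explicit Integral}

From now on $E=E(a)$ and no parameter is fixed. Let $l\ge0$ and $n\ge1$ have
the same parity, let $0\le p<n$ and $q=p+l>0$. Put $f(x)=x^{-l}|x|^q$. Thus
$f=|x|^p$ for even $l$ and $f=\sgn(x)|x|^p$ for odd $l$. For
$\zeta=e^\xi\in(a,1)$ define $V(\xi)$ by
$$
e^{-V(\xi)}=\left(\frac{\zeta^2-a^2}{1-\zeta^2}\right)^{\frac p2}
\left(\frac{\zeta-a}{\zeta+a}\right)^{\frac l2}
\left(\frac{1-\zeta}{1+\zeta}\right)^{\frac n2},
$$
and set
$$
\cI=\frac{|\sin(\pi q/2)|}\pi\int_{\log a}^0e^{-V(\xi)}\,d\xi,\qquad
B=\inf V''.
$$

The next proof uses the classical solution of the Chebyshev problem with a
weight $1/\sqrt{\text{polynomial}}$, see \cite{A1}. The idea of integrating
such solutions over the position of a pole goes back to Bernstein, cf.\
\cite{B1,B2}.

\begin{theorem}\label{unif}
We have $B\ge na/(1+a)^2$ and
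\begin{equation}\label{two}
\Bigl(1-\frac1{2B}\Bigr)\cI\le L_{l,n}(f)\le\cI .
\end{equation}
\end{theorem}

\begin{proof}
The functions $-\log(\zeta^2-a^2)$ and $\log\frac{\zeta+a}{\zeta-a}$ are
convex in $\xi$. The rest of $V$ is
$\frac{n+p}2\log(1+\zeta)-\frac{n-p}2\log(1-\zeta)$. Hence
$$
V''\ge\frac{n+p}2\frac\zeta{(1+\zeta)^2}+\frac{n-p}2\frac\zeta{(1-\zeta)^2}
\ge\frac{na}{(1+a)^2}.
$$

Let $M=(l+n)/2$ and $y=x^2$. By symmetry we are approximating $y^{q/2}$ on
$[a^2,1]$, with weight $y^{-l/2}$, by polynomials of degree $M$. Use the
analogue of \eqref{dual} for this problem: now $\mu$ is carried by $M+2$
points of $[a^2,1]$ and $\int y^{l/2}d|\mu|=1$. Its Cauchy transform $H$
has constant sign on the negative axis. Collapsing the contour in Cauchy's
formula onto this axis, we get
\begin{equation}\label{mark}
L_{l,n}(f)=\frac{|\sin(\pi q/2)|}\pi\,
\max_\mu\int_0^\infty w^{q/2}|H(-w)|\,dw .
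\end{equation}

Substitute
$$
w=\frac{\zeta^2-a^2}{1-\zeta^2},\qquad
y=\frac{a^2+X^2}{1+X^2},\quad0\le X\le\infty,
$$
and put
$$
\Theta_\xi(y)=l\arctan\frac Xa+n\arctan X+2\arctan\frac X\zeta .
$$
This function increases from $0$ to $(M+1)\pi$ on $[a^2,1]$, and
$|\partial\Theta_\xi/\partial\xi|=2X\zeta/(X^2+\zeta^2)\le1$. Since
$y+w=\frac{(1-a^2)(\zeta^2+X^2)}{(1-\zeta^2)(1+X^2)}$, we have
$$
T(y):=y^{l/2}(y+w)\cos\Theta_\xi(y)=\frac{1-a^2}{1-\zeta^2}\cdot
\frac{\Re\{(a+iX)^l(1+iX)^n(\zeta+iX)^2\}}{(1+X^2)^{M+1}} .
$$
The last numerator is a polynomial in $X^2$ of degree at most $M+1$, and
$1/(1+X^2)=(1-y)/(1-a^2)$. So $T$ is a polynomial in $y$ of degree at most
$M+1$. The point $y=-w$ corresponds to $X^2=-\zeta^2$, whence
$$
T(-w)=\frac{2\zeta^2(1-a^2)(a+\zeta)^l(1+\zeta)^n}{(1-\zeta^2)^{M+2}},
\qquad\frac{w^{q/2}\,dw}{T(-w)}=e^{-V(\xi)}\,d\xi .
$$
As in \eqref{repr}, $T(-w)H(-w)=-\int y^{l/2}\cos\Theta_\xi\,d\mu$.
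Therefore
\begin{equation}\label{avg}
\int_0^\infty w^{q/2}|H(-w)|\,dw=\int_{\log a}^0
\Bigl|\int y^{l/2}\cos\Theta_\xi(y)\,d\mu(y)\Bigr|e^{-V(\xi)}\,d\xi .
\end{equation}
The inner modulus is at most $1$, which gives the upper bound.

For the lower bound, note that $V\to+\infty$ at both ends of its interval,
and let $\xi_0$ be its minimum point. Take $\mu$ carried by the $M+2$
points where $\Theta_{\xi_0}=j\pi$, $0\le j\le M+1$. Its masses alternate
in sign. Hence the inner integral in \eqref{avg} is, up to sign, an average
of $\cos(\Theta_\xi-\Theta_{\xi_0})\ge1-(\xi-\xi_0)^2/2$. Finally,
integration by parts gives
$$
B\int(\xi-\xi_0)^2e^{-V}d\xi\le\int(\xi-\xi_0)V'e^{-V}d\xi
=\int e^{-V}d\xi ,
$$
and \eqref{two} follows from \eqref{mark} and \eqref{avg}.
\end{proof}

\section{Uniform Asymptotics}

For $l=0$, Theorem \ref{unif} shows that $L_{0,n}(|x|^p)/\cI$ lies between
$1-2/(na)$ and $1$ for every even $n$ and every non-even $p\in(0,n)$. This
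extends \eqref{bern} to a shrinking gap and a growing exponent. For the
sign function the relative error is controlled by the approximation error
alone.

\begin{theorem}\label{sgn}
Let $l,n\ge1$ be odd, $0<a<1$, $L=L_{l,n}(\sgn)$ and
$$
\cI=\frac1\pi\int_a^1\left(\frac{\zeta-a}{\zeta+a}\right)^{\frac l2}
\left(\frac{1-\zeta}{1+\zeta}\right)^{\frac n2}\frac{d\zeta}\zeta .
$$
Then $L\le\cI$. If $L<e^{-3}/5$, then
$$
L\ge\Bigl(1-\frac3{2\log(1/(5L))}\Bigr)\cI .
$$
In particular, $L\sim\cI$ along every sequence of triples $(l,n,a)$ for
which one of these quantities tends to zero.
\end{theorem}

\begin{proof}
For $p=0$,
$$
V=\sum_{j\ \mathrm{odd}}\frac{l(a/\zeta)^j+n\zeta^j}j .
$$
Thus $V''\ge V$, and $B\ge V_0:=\min V$. Write $2V=lv_1+nv_2$, where
$v_1=\log\frac{\zeta+a}{\zeta-a}$ and $v_2=\log\frac{1+\zeta}{1-\zeta}$.
Then
$$
2|V'|\le l\sinh v_1+n\sinh v_2\le\sinh2V,
$$
so $|(e^{-2V})'|\le1/2$. Since $e^{-2V}$ vanishes at both ends of its
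interval, the segment $|\xi-\xi_0|\le e^{-2V_0}$ lies inside this interval,
and on it $e^{-2V}\ge\frac12e^{-2V_0}$. Hence
$\cI\ge\frac{\sqrt2}\pi e^{-3V_0}$.

If $V_0\ge1$, then \eqref{two} gives $L\ge\cI/2\ge e^{-3V_0}/5$. If
$V_0<1$, we increase $a$ until $V_0=1$. This does not increase $L$, so
$L\ge e^{-3}/5$. Therefore, under our assumption,
$B\ge V_0\ge\frac13\log(1/(5L))$, and it remains to apply \eqref{two}.
\end{proof}

\begin{corollary}
Let $a$ be fixed, and let odd $l,n\to\infty$ so that $l/n$ stays in a
compact subset of $(0,\infty)$. Then
$$
L_{l,n}(\sgn)\sim\sqrt{\frac2{\pi V''(\xi_0)}}\;e^{-V(\xi_0)},\qquad
e^{2\xi_0}=\frac{na^2+la}{n+la}.
$$
\end{corollary}

\begin{proof}
The indicated point is the zero of $V'$. Apply Laplace's method to $\cI$.
\end{proof}

\section{Appendix}

We recover the earlier formulas from Theorem \ref{main}. For $E=E(a)$,
with $\zeta=\sqrt{(a^2-z^2)/(1-z^2)}$,
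$$
G(z)=\frac12\log\Bigl|\frac{1+\zeta}{1-\zeta}\Bigr|,\qquad
G(z,0)=\frac12\log\Bigl|\frac{\zeta+a}{\zeta-a}\Bigr| .
$$
Hence $c=0$, $\kappa=1/a$, $\tau=\gamma_0'(0)=0$,
$e^{-2\gamma_0(0)}=(1-a^2)/(4a^2)$ and
$\omega_k(0)=\omega_k(\infty)=1/2$. For $\sigma=1$ and even $n+l$, the
divisor solving \eqref{inv1}, \eqref{inv2} consists of endpoints. So
\eqref{expl} reads
$$
L_{l,n}(f)\sim\frac2{|\Gamma(-q/2)|}\left(\frac{2a}n\right)^{\frac q2+1}
\left(\frac{1-a^2}{4a^2}\right)^{\frac l2+1}
\left(\frac{1-a}{1+a}\right)^{\frac n2}.
$$
For $l=0$ this is \eqref{bern}, and for odd $q=l$ it is \eqref{py}. (In
the arXiv version of \cite[Theorem 4.1]{NPVY} the quantity $a/(1-a^2)$
should read $2a/(1-a^2)$, as the proof there shows.)

For $\sigma=1$, $q>0$ and $\lambda>0$, the limit in \eqref{l1} is
$$
\frac{e^{-\lambda^2}}{2\pi i}\int_{\mathcal H}
\frac{v^{q/2}e^v\,dv}{v-\lambda^2}
=\lambda^q+\frac{\sin(\pi q/2)}\pi\int_0^\infty
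\frac{w^{q/2}e^{-w-\lambda^2}}{w+\lambda^2}\,dw,\qquad b>\lambda^2 .
$$
This is the function found in \cite[Theorems 4.1 and 6.1]{NPVY}, up to the
factor $\lambda^{-l}$ in the Laurent case. Thus the same limit appears on
every regular Parreau--Widom set with $G'(0)=0$.

Finally, for $l=p=0$ and any finite union of intervals, cases (b) and (c)
give
$$
L_{0,n}(\sgn)\sim2\sqrt{\frac2{\pi\kappa n}}\,
\exp\Bigl\{-nG(c)-\gamma_c(c)+\sum_{j=1}^gG(c,x_j(n))\Bigr\}.
$$
For $g=1$ this is \cite[Theorem 1.1]{EY2}, with the quotient of theta
functions written as $e^{G(c,x_1(n))}$.

\end{document}
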